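\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb}

\newcommand{\prt}{\partial}
\newcommand{\seq}{\subseteq}
\newcommand{\gen}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{example}{Example}

\title[Edge isoperimetry by averaging over cosets]
      {Edge isoperimetry in abelian Cayley graphs \\ by averaging over cosets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary: 05C35; secondary: 05C25.}

\begin{document}
\baselineskip=16pt

\begin{abstract}
Let $S$ generate a finite abelian group $G$ of exponent $m$. Lev proved that
at least
  $$ \textstyle \frac em\,|A|\ln\frac{|G|}{|A|} $$
edges of the directed Cayley graph leave any non-empty set $A\seq G$. We give
a short, self-contained proof: the indicator function of $A$ is averaged
along one generator at a time, and each step is estimated using
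$\ln y\le y-1$ and $\ln y\le y/e$. Changing one line of the proof gives the
optimal coefficient for every individual $m$.
\end{abstract}

\maketitle

\section{Introduction: summary of results and background}

This note is about a lower bound for the edge boundary which holds in every
connected Cayley graph on a finite abelian group. For subsets $A$ and $S$ of
such a group $G$, the edges leaving $A$ are counted by
  $$ \prt_S(A) := |\{(a,s)\in A\times S\colon a+s\notin A\}|. $$

The classical instances are the discrete cube, treated by Harper \cite{b:h},
and the discrete torus, treated by Bollob\'as and Leader \cite{b:bl}. For
arbitrary groups and generating sets, Lev \cite[Theorem~1]{b:l1} obtained the
following estimate, and our purpose is to give it a simpler proof.

\begin{theorem}[Lev]\label{t:main}
Let $G$ be a finite abelian group, generated by a set $S$ whose elements have
order at most $m$, where $m\ge2$ is an integer. Then every non-empty set
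$A\seq G$ satisfies
  $$ \prt_S(A) \ge \frac em\,|A|\ln\frac{|G|}{|A|}. $$
\end{theorem}

In \cite{b:l1} the exponent of $G$ is required to divide $m$. The weaker
hypothesis used here comes from the sequel \cite{b:l2}.

\begin{example}\label{x:interval}
Take $G=\mathbb Z/m\mathbb Z$, $S=\{1\}$, and $A=\{0,\dots,t-1\}$ with
$1\le t<m$. Then $\prt_S(A)=1$ and $|A|\ln(|G|/|A|)=t\ln(m/t)$. For
$t=\lfloor m/e\rfloor$ and $m\to\infty$ the last quantity is $(1+o(1))m/e$,
so the constant $e$ in Theorem~\ref{t:main} is optimal.
\end{example}

We know of two earlier routes to Theorem~\ref{t:main}. The first is Lev's
induction on $|G|$, which compares the densities of $A$ in the cosets of a
subgroup. It reduces the theorem to an $m$-variable approximate convexity
inequality for the function $ex\ln(1/x)$; this is reduced in turn to a
two-point inequality, which is checked by calculus. That method also yields
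finer bounds, such as those involving the Takagi function, which we do not
reprove.

The second route is through entropy. Extending an argument of Boucheron,
Lugosi, and Massart for the cube \cite[Section~4.4]{b:blm}, Diskin and
Samotij \cite{b:ds} proved an isoperimetric inequality for Cartesian products
of graphs; see also the survey \cite{b:s}. For grids it gives a bound of
exactly the above shape, with the same constant $e$. They do not consider
general Cayley graphs, but Theorem~\ref{t:main} can be reached by pulling $A$
back to the product of the cyclic groups $\gen s$, $s\in S$, and running
their argument there. That argument applies Han's inequality \cite{b:han} and
then bounds the isoperimetric profile of each factor from below by a convex
function.

The proof below works in $G$ itself and consists of a telescoping sum and two
tangent lines of the logarithm. It needs no approximate convexity, no passage
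to a product, and no entropy inequality. The telescoping sum is a known
device: on product spaces, it opens the standard proof of the sub-additivity
of entropy \cite[Chapter~4]{b:blm}. The averages occurring in it are the
coset densities of Lev's induction, and counting boundary edges line by line
is as in \cite{b:blm,b:ds}. The simplification comes from two observations.
The averages along the generators commute whether or not the generators are
independent; and each term of the sum can be charged directly to a boundary
edge, with no intermediate comparison of entropies.

A different tangent line shows that Example~\ref{x:interval} is extremal for
every $m$. Let
  $$ \kappa_m := \max\{t\ln(m/t)\colon t=1,\dots,m-1\}. $$

\begin{theorem}\label{t:sharp}
Under the assumptions of Theorem~\ref{t:main},
  $$ \prt_S(A) \ge \frac1{\kappa_m}\,|A|\ln\frac{|G|}{|A|}. $$
\end{theorem}

For grids and tori, the corresponding optimal coefficient is identified in
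\cite[Section~3]{b:ds}. Since $\kappa_m=\ln m$ for $m\in\{2,3,4\}$, we
recover the logarithmic bound of \cite[Corollary~1]{b:l1}.

\begin{corollary}
Under the assumptions of Theorem~\ref{t:main}, if $m\in\{2,3,4\}$, then
$\prt_S(A)\ge|A|\log_m(|G|/|A|)$.
\end{corollary}

Theorem~\ref{t:main} is proved in Section~\ref{s:main}, and
Theorem~\ref{t:sharp} in Section~\ref{s:sharp}. Neither proof uses any of the
works cited above.

\section{Averaging over cosets: proof of Theorem~\ref{t:main}}\label{s:main}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Write $S=\{s_1,\dots,s_n\}$. Let $f_0$ be the indicator function of $A$, and
for $i=1,\dots,n$ let $f_i(x)$ be the average of $f_{i-1}$ over the coset
$x+\gen{s_i}$. Each $f_i$ is non-negative, is positive on $A$, and has mean
$|A|/|G|$. The function $f_i$ has period $s_i$ and, as $G$ is abelian, keeps
all periods of $f_{i-1}$. Thus every element of the generating set $S$ is a
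period of $f_n$, so $f_n$ is the constant $|A|/|G|$. Therefore
\begin{equation}\label{e:tel}
  |A|\ln\frac{|G|}{|A|}
     = \sum_{a\in A}\ln\frac{f_0(a)}{f_n(a)}
     = \sum_{i=1}^n\,\sum_{a\in A}\ln\frac{f_{i-1}(a)}{f_i(a)}.
\end{equation}

Fix $i$ and a coset $L$ of $\gen{s_i}$ meeting $A$. On $L$, the function
$f_i$ is a positive constant, equal to the average of $f_{i-1}$. Hence the
ratios $y_x:=f_{i-1}(x)/f_i(x)$, $x\in L$, are non-negative and add up to
$|L|\le m$. The pair $(i,L)$ contributes $\sum_{a\in A\cap L}\ln y_a$ to the
right-hand side of \eqref{e:tel}.

If $L\seq A$, then by $\ln y\le y-1$ the contribution is at most
  $$ \sum_{x\in L}(y_x-1)=0. $$
If $L\not\seq A$, then by $\ln y\le y/e$ it is at most
\begin{equation}\label{e:split}
  \sum_{x\in L}\frac{y_x}e \le \frac me.
\end{equation}
In the second case, walking around $L$ in steps of $s_i$, we find
$a\in A\cap L$ with $a+s_i\notin A$. The edge $(a,s_i)$ determines $(i,L)$,
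so this case occurs at most $\prt_S(A)$ times. Consequently, \eqref{e:tel} is
at most $(m/e)\,\prt_S(A)$.
\end{proof}

\section{The optimal coefficient: proof of Theorem~\ref{t:sharp}}
\label{s:sharp}

\begin{proof}[Proof of Theorem~\ref{t:sharp}]
Only \eqref{e:split} has to be changed. If $L$ meets $A$ and $L\not\seq A$,
then $t:=|A\cap L|$ lies in $[1,m-1]$. The tangent line at $m/t$ gives
$\ln y\le\ln(m/t)+ty/m-1$, whence
  $$ \sum_{a\in A\cap L}\ln y_a
        \le t\ln\frac mt+\frac tm\,|L|-t \le \kappa_m. $$
Thus \eqref{e:tel} is at most $\kappa_m\,\prt_S(A)$.
\end{proof}

\begin{thebibliography}{9}

\bibitem{b:bl}
B.~Bollob\'as and I.~Leader,
Edge-isoperimetric inequalities in the grid,
\emph{Combinatorica} \textbf{11} (1991), 299--314.

\bibitem{b:blm}
S.~Boucheron, G.~Lugosi, and P.~Massart,
\emph{Concentration Inequalities: A Nonasymptotic Theory of Independence},
Oxford University Press, 2013.

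\bibitem{b:ds}
S.~Diskin and W.~Samotij,
Isoperimetry in product graphs,
\emph{Electron. J. Combin.} \textbf{32} (3) (2025), Paper P3.12;
arXiv:2407.02058.

\bibitem{b:han}
T.~S.~Han,
Nonnegative entropy measures of multivariate symmetric correlations,
\emph{Information and Control} \textbf{36} (1978), 133--156.

\bibitem{b:h}
L.~H.~Harper,
Optimal assignments of numbers to vertices,
\emph{J. Soc. Indust. Appl. Math.} \textbf{12} (1964), 131--135.

\bibitem{b:l1}
V.~F.~Lev,
Edge-isoperimetric problem for Cayley graphs and generalized Takagi
functions,
\emph{SIAM J. Discrete Math.} \textbf{29} (2015), 2389--2411.
Statement numbers refer to arXiv:1202.2566.

\bibitem{b:l2}
V.~F.~Lev,
Approximate convexity and an edge-isoperimetric estimate,
arXiv:1311.5986.

\bibitem{b:s}
W.~Samotij,
Entropy methods in combinatorics,
arXiv:2607.24414.

\end{thebibliography}

\end{document}
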